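# The Kobayashi–Warren–Carter system: well-posedness of the original model and a sharp uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the original Kobayashi–Warren–Carter model of grain boundary motion, with singular diffusion and degenerate mobility, has exactly one global weak solution in every dimension. The data need only be bounded, with the orientation order bounded away from zero. For general positive mobilities we show that every weak solution regularizes instantly, and that finite-energy solutions are unique in dimensions one and two. In every dimension $N\ge3$ we construct smooth coefficients and a finite-energy datum with two distinct energy-dissipative solutions.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain. The Kobayashi–Warren–Carter (KWC) system is
$$
\eta_t-\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0,\qquad 
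\alpha_0(\eta)\theta_t=\operatorname{div}\Big(\alpha(\eta)\frac{D\theta}{|D\theta|}\Big),\tag{1.1}
$$
with homogeneous Neumann conditions. It is a gradient flow of
$$
\mathscr F(\eta,\theta)=\int_\Omega\Big(\tfrac12|\nabla\eta|^2+\hat g(\eta)\Big)dx+\int_\Omega\alpha(\eta)\,d|D\theta|,\qquad \hat g'=g .
$$
We consider two classes of coefficients on $[0,1]$.

* **(O)** $g(\eta)=\lambda(\eta-1)$, $\alpha(\eta)=\gamma\eta^2$ and $\alpha_0=b\alpha$, with constants $\lambda,\gamma,b>0$. After rescaling time, this is the original model of [KWC].
* **(H)** $g$ is Lipschitz with $g(0)\le0\le g(1)$. The functions $\alpha,\alpha_0\in C^2([0,1])$ are positive, $\alpha$ is convex, and $\alpha'(0)=0$. These are the assumptions of Moll, Shirakawa and Watanabe [MSW], except that they allow $\alpha_0$ to be merely Lipschitz.

A *datum* is a pair $\eta_0,\theta_0\in L^\infty(\Omega)$ with $0\le\eta_0\le1$. It has *finite energy* if $\eta_0\in H^1$ and $\theta_0\in BV$. Put $X=H^1\cap L^\infty$, $\mu(t)=|D\theta(t)|$ and $\Phi_\beta(v)=\int\beta\,d|Dv|$. Sobolev functions are identified with their precise representatives.

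**Definition.** A *weak solution* is a pair $\eta,\theta\in C([0,\infty);L^2)\cap W^{1,2}_{\rm loc}((0,\infty);L^2)$ that attains the datum and has the following properties. We have $0\le\eta\le1$, and $|\theta|\le M$ for some $M\ge1$. The function $\|\nabla\eta\|_2^2+\mu(\Omega)$ belongs to $L^1_{\rm loc}([0,\infty))\cap L^\infty_{\rm loc}((0,\infty))$. For a.e. $t$, with $\zeta=\eta$,
$$
\langle\eta_t+g(\eta),\varphi\rangle+\int\nabla\eta\cdot\nabla\varphi+\int\varphi\,\alpha'(\eta)\,d\mu=0\qquad(\varphi\in X),\tag{1.2}
$$
$$
\int\alpha_0(\zeta)\theta_t(\theta-v)+\Phi_{\alpha(\zeta)}(\theta)\le\Phi_{\alpha(\zeta)}(v)\qquad(v\in BV\cap L^2).\tag{1.3}
$$

The *energy-dissipative solutions* of [MSW] are the weak solutions with $|\theta|\le\|\theta_0\|_\infty$ and essentially nonincreasing energy. All solutions constructed below have both properties.

### Previous results

For positive mobilities, existence was proved by Moll and Shirakawa [MS]. The paper [MSW] constructs energy-dissipative solutions and shows that $\theta$ is constant at every $\omega$-limit point.

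Uniqueness has been known only for regularized systems. With an extra term $\nu\Delta\theta$, $\nu>0$, it was proved in one dimension by Ito, Kenmochi and Yamazaki [IKY]; see also [AKSY]. It was proved for a pseudo-parabolic system in [AMS]. Mizuno and Shirakawa [MiS] treat the parabolic system with $\eta$-dependent $\alpha_0$ in low dimensions. They still need $\nu>0$, as well as $\eta_0\in H^3$ and $\theta_0$ in the domain of the subdifferential.

For (O), solvability is listed as open in [GKK+], even for $N=1$. Unique solvability is again listed as open, even for $N=1$, in December 2026 in [GKOS]. Both papers survey existence results for modified systems.

### New results

**Theorem A (the original model).** *Assume (O) and let $N\ge1$. Every datum with $\operatorname{ess\,inf}\eta_0>0$ has exactly one weak solution. It satisfies $\inf_{(0,\infty)\times\Omega}\eta>0$ and the conclusions of Theorem B, with constants that also depend on $\operatorname{ess\,inf}\eta_0$.*

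**Theorem B (regularity).** *Assume (H). Every datum has a weak solution. Every weak solution satisfies, for $\hat t=\min(t,1)$, $r\le1$, $p<\infty$ and a.e. $t$,*
$$
\mu(t)(B_r)\le C\Big(r^{N-1}+\frac{r^N}{t}\Big),\qquad
\|\eta_t\|_\infty\le \frac C{\hat t},\qquad
\|\nabla\eta\|_p^2+\|\theta_t\|_p\le\frac{C_p}{\hat t}.\tag{1.4}
$$
*It satisfies the energy identity*
$$
\mathscr F(t)+\int_s^t\!\!\int_\Omega\big(\eta_t^2+\alpha_0(\eta)\theta_t^2\big)=\mathscr F(s)\tag{1.5}
$$
*for $0<s<t$, and also for $s=0$ if the datum has finite energy. The angle $\theta$ is constant on $[T_*,\infty)\times\Omega$ for some finite $T_*$. The constants and $T_*$ depend only on $\Omega$, the coefficients and $M$. Two weak solutions that agree at a positive time agree at all later times.*

**Theorem C (uniqueness).** *Assume (H). The weak solution is unique in each of the following cases.*

1. *The ratio $\alpha_0/\alpha$ is constant, and the datum is arbitrary.*
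2. *The datum has finite energy and*
$$
\lim_{r\to0}\ \sup_x\ r^{2-N}\Big(\int_{B_r(x)}|\nabla\eta_0|^2+|D\theta_0|(B_r(x))\Big)=0.\tag{V}
$$

Condition (V) holds for **every** finite-energy datum if $N\le2$; for $N=2$ this is because $|D\theta_0|$ has no atoms. In any dimension it holds when $\eta_0$ is Lipschitz and $\theta_0$ is piecewise constant on finitely many Lipschitz grains.

**Theorem D (non-uniqueness).** *Let $N\ge3$, $0\in\Omega$, and let $g$ be as in (H). There are $\alpha,\alpha_0\in C^\infty$ satisfying (H), and a datum in $H^1\times W^{1,1}$ with*
$$|\nabla\eta_0|^2+|\nabla\theta_0|\le C|x|^{-2},$$
*which has two distinct weak solutions. Both satisfy (1.5) from $s=0$.*

Thus, in the class (H), finite-energy uniqueness holds exactly when $N\le2$, and the vanishing in (V) cannot be weakened to boundedness. Where uniqueness holds, Lemma 6.3 gives continuous dependence on the data. We do not treat (O) with $\operatorname{ess\,inf}\eta_0=0$.

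### Method

The localized *unweighted* total variation obeys a Riccati inequality. This gives the density bound in (1.4), which makes the coupling subcritical. We then use the homogeneity argument and the complete accretivity of Bénilan and Crandall [BC1, BC2] to bound $\theta_t$. A bound $A/t$ on the time derivative of the coefficients returns the bound $C(\log A)/t$ on $\eta_t$, so a fixed-point argument closes. Uniqueness rests on calibrating vector fields [ACM], used in a relative entropy argument in the spirit of [FHLS].

**Conventions.** Sections 2–7 assume (H), so $\alpha'\ge0$. Put
$$a=\log\alpha,\qquad b=\alpha_0/\alpha,\qquad \underline b=\min b.$$
Balls are intersected with $\Omega$. A cutoff for $B_r$ takes values in $[0,1]$, equals $1$ on $B_r$, is supported in $B_{2r}$, and has gradient at most $C/r$. Constants may depend on $\Omega$, the coefficients, $M$ and an exponent $p\ge4N$. We also use (1.2) and (1.3) separately, with a given coefficient $\zeta\in L^2_{\rm loc}(H^1)$, $0\le\zeta\le1$. In that case we allow $\eta_t\in L^2_{\rm loc}((H^1)^*)$.

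## 2. Tools

We use four known facts.

**(F1)** [MSW, Section 1 and Remark 4.1]. Let $v_n\to v$ in $L^2$ with $|Dv_n|(\Omega)$ bounded. Let $\beta_n,\beta\in X$ be nonnegative with $\beta_n\rightharpoonup\beta$ in $H^1$. Then $\liminf\Phi_{\beta_n}(v_n)\ge\Phi_\beta(v)$.

If also $|Dv_n|(\Omega)\to|Dv|(\Omega)$, then $\Phi_{\beta_n}(v_n)\to\Phi_\beta(v)$ for uniformly bounded $\beta_n\rightharpoonup\beta$ of any sign: apply the inequality to $C\pm\beta_n$. Every $v\in BV\cap L^2$ has such a *strict* approximation by smooth functions.

**(F2)** Let $S(t)$ be the Neumann heat semigroup and $G_t(x,y)$ its symmetric kernel. For $t\le1$ the classical bounds are
$$
G_t+\sqrt t\,|\nabla G_t|\le C\,\Gamma_t(x-y),\qquad \Gamma_t(x)=t^{-N/2}e^{-c|x|^2/t},\qquad \|\Delta S(t)f\|_\infty\le Ct^{-1}\|f\|_\infty .
$$
For $x$ in a compact subset of $\Omega$, the difference between $G_t$ and the Euclidean heat kernel tends to zero uniformly as $t\to0$.

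**(F3)** Put $[f]_t=\big(t^{-1}\int_{t/2}^t\|f\|_p^p\big)^{1/p}$. Suppose $w_t-\Delta w=R$ on $(t/4,t)$ in the weak Neumann sense, with $t\le1$ and
$$|\langle R,\varphi\rangle|\le K\big(\|\nabla\varphi\|_{p'}+t^{-1/2}\|\varphi\|_{p'}\big).$$
Then $[\nabla w]_t\le C\big(K+t^{-1/2}\sup_{(t/4,t)}\|w\|_\infty\big)$.

Indeed, after a time cutoff the source is $\operatorname{div}F+f$, with $\|F\|_p+\sqrt t\,\|f\|_p$ bounded by the right-hand side. For $F$, use maximal $L^p$ regularity in $(W^{1,p'})^*$ [HR]. For $f$, use $\|\nabla S(\sigma)f\|_p\le C\sigma^{-1/2}\|f\|_p$.

**(F4)** [MZ]. If a positive measure satisfies $\nu(B_r)\le Kr^{N-1}$ for all balls of $\mathbb R^N$, then $\int|\varphi|\,d\nu\le CK\|\nabla\varphi\|_1$ for all $\varphi\in W^{1,1}(\mathbb R^N)$.

### Calibrations

Suppose $|z|\le1$, $\kappa\in L^2$, and $\int z\cdot\nabla\varphi=-\int\kappa\varphi$ for all $\varphi\in X$. Write $\operatorname{div}(\varphi z)=\varphi\kappa+z\cdot\nabla\varphi$. For $v\in BV\cap L^2$ define
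$$
E_z[v](\varphi)=\int\varphi\,d|Dv|+\int v\operatorname{div}(\varphi z),\qquad\varphi\in X .
$$
For smooth $v$ this equals $\int\varphi(|\nabla v|-z\cdot\nabla v)$. By (F1), $E_z[v]$ is therefore always a positive linear functional. We say that $z$ *calibrates* $v$ if $E_z[v]=0$. In that case $-\operatorname{div}(\beta z)$ is a subgradient of $\Phi_\beta$ at $v$ for **every** nonnegative $\beta\in X$.

**Lemma 2.1.** *If $\theta$ solves (1.3), then $\theta(t)$ has a calibration for a.e. $t$, and*
$$
b(\zeta)\theta_t=\kappa+z\cdot\nabla a(\zeta).\tag{2.1}
$$

*Proof.* Let $\beta=\alpha(\zeta)$ and $\xi=-\alpha_0(\zeta)\theta_t$. By homogeneity, $|\int\xi v|\le\Phi_\beta(v)$ for all $v$, and $\int\xi\theta=\Phi_\beta(\theta)$. The Hahn–Banach theorem, applied in space-time, gives a measurable $z$ with $|z|\le1$ and $\int\xi v=\int\beta z\cdot\nabla v$ for $v\in H^1$. Taking $v=\varphi/\beta$ gives (2.1). The positive functional $E_z[\theta]$ vanishes at $\beta\ge c>0$, so it vanishes identically. ∎

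**Lemma 2.2.** *Let $z_i$ calibrate $\theta_i$, and put $q=\theta_1-\theta_2$, $\mu_i=|D\theta_i|$. For $\varphi\in X$,*
$$
\int\varphi\,d(\mu_1-\mu_2)=-\int q\operatorname{div}(\varphi z_1)-E_{z_1}[\theta_2](\varphi)=-\int q\operatorname{div}(\varphi z_2)+E_{z_2}[\theta_1](\varphi),\tag{2.2}
$$
$$
\Big|\int\varphi\,d(\mu_1-\mu_2)\Big|\le\int|q|\big(|\nabla\varphi|+|\varphi|(|\kappa_1|+|\kappa_2|)\big).\tag{2.3}
$$
*If $0\le\beta\in X$ and $f\in C^1$ is nondecreasing and Lipschitz, then*
$$
\int f(q)\operatorname{div}\big(\beta(z_1-z_2)\big)\le0.\tag{2.4}
$$

*Proof.* Identity (2.2) follows from the definitions. Applying it to $\varphi_+$ and $\varphi_-$ gives (2.3). For (2.4) we may assume $0\le f'\le1$. Then
$$\Phi_\beta(\theta_1-f(q))+\Phi_\beta(\theta_2+f(q))\le\Phi_\beta(\theta_1)+\Phi_\beta(\theta_2).$$
This follows from convexity for smooth functions, and from (F1) in general. Combine it with the two subgradient inequalities. ∎

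## 3. The density bound

**Lemma 3.1.** *Let $\theta\in W^{1,2}(s,t;L^2)$, $|\theta|\le M$, solve (1.3) with $\zeta\in L^2(s,t;H^1)$. For a Lipschitz function $\varphi(x)\ge0$ put*
$$Y=\int\varphi^2d\mu,\qquad e=\big\|\varphi|\nabla a(\zeta)|+2|\nabla\varphi|\big\|_2^2 .$$
*Suppose $b(\zeta)\le\bar b$ on $(s,t)\times\{\varphi>0\}$. Then $Y$ is absolutely continuous on $[s,t]$, and*
$$
Y'+\tfrac12\int b(\zeta)\varphi^2\theta_t^2\le \frac e{2\underline b},\tag{3.1}
$$
$$
Y'+\frac{Y^2}{4M^2\bar b\|\varphi\|_2^2}\le \frac e{\underline b},\tag{3.2}
$$
$$
Y(t)\le\frac{4M^2\bar b\|\varphi\|_2^2}{t-s}+\frac1{\underline b}\int_s^te .\tag{3.3}
$$

*Proof.* Apply the chain rule for convex functionals [Br, Lemme 3.3] to $\Phi_{1+\varphi^2}$ and $\Phi_1$, and subtract. This gives $Y'=-\int\theta_t\operatorname{div}(\varphi^2z)$. Inserting (2.1) and using Young's inequality proves (3.1).

Since $Y=-\int\theta\operatorname{div}(\varphi^2z)$, we also have
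$$Y^2\le2M^2\|\varphi\|_2^2\Big(\bar b\int b(\zeta)\varphi^2\theta_t^2+e\Big).$$
This gives (3.2). Finally, suppose $Y'+Y^2/K\le f$ with $Y,f\ge0$. Then $W=Y-\int_s^{\cdot}f$ satisfies $W'\le-W_+^2/K$, so $W(t)\le K/(t-s)$. ∎

Let $0\le\eta\le1$ solve (1.2). Test with $\varphi^2\eta$, where $\varphi$ is a cutoff for $B_r$, and drop the nonnegative measure term. This gives
$$
\int_s^t\!\!\int_{B_r}|\nabla\eta|^2\le C_0\big(r^N+(t-s)r^{N-2}\big)\qquad(r\le1),\tag{3.4}
$$
where $C_0$ depends only on $N$ and $g$.

**Proposition 3.2.** *Suppose $\zeta$ satisfies (3.4) with constant $2C_0$. Let $|\theta|\le M$ solve (1.3), and let $0\le\eta\le1$ solve (1.2). Put $P=-g(\eta)-\alpha'(\eta)\mu$. For $0<r,\sigma\le1$ and $t>0$,*
$$
\mu(t)(B_r)\le C(r^{N-1}+r^N/t),\tag{3.5}
$$
$$
\int|\varphi|\,d\mu(t)\le C\big(\|\nabla\varphi\|_1+\|\varphi\|_1/\hat t\,\big),\tag{3.6}
$$
$$
\|S(\sigma)P(t)\|_\infty\le C(\sigma^{-1/2}+1/\hat t\,),\qquad \|\nabla\eta(t)\|_p\le C\,\hat t^{-1/2}.\tag{3.7}
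$$

*Proof.* Use (3.3) with a cutoff for $B_r$ and $t-s=\frac12\min(t,r)$. By (3.4), $\int_s^te\le Cr^{N-1}$. This proves (3.5).

The restriction of $\mu(t)$ to any ball of radius $\hat t$ satisfies the hypothesis of (F4) with $K=C$. Extending $\varphi$ to $\mathbb R^N$ and using a partition of unity at scale $\hat t$ gives (3.6). Taking $\varphi=G_\sigma(x,\cdot)$ gives the first bound in (3.7).

We also have $\|S(\sigma)P(t)\|_1\le C/\hat t$. Interpolation and Duhamel's formula yield
$$
\|\nabla\eta(t)\|_p\le C\hat t^{-1/2}+C\int_0^{\hat t/2}\sigma^{-1/2}\,\hat t^{-1/p}\big(\sigma^{-1/2}+1/\hat t\,\big)^{1-1/p}d\sigma\le C\hat t^{-1/2}.\qquad∎
$$

The next estimate is a version of [MSW, Lemma 3.2] for all weak solutions.

**Lemma 3.3.** *Let $(u,v)$ be a finite-energy datum with $|v|\le M$. Every weak solution satisfies*
$$
\begin{aligned}
&\|\eta(t)-u\|_2^2+\|\theta(t)-v\|_2^2+\int_0^t\big(\|\nabla\eta\|_2^2+\mu(\Omega)\big)\\
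&\qquad\le C\big(\|\eta_0-u\|_2^2+\|\theta_0-v\|_2^2\big)+Ct\big(1+\|\nabla u\|_2^2+|Dv|(\Omega)\big).
\end{aligned}\tag{3.8}
$$

*Proof.* By (2.1), $|\theta_t-\operatorname{div}(z/b(\eta))|\le C|\nabla\eta|$. Hence
$$\tfrac12\tfrac d{dt}\|\theta-v\|_2^2+c\mu(\Omega)\le C|Dv|(\Omega)+C\|\nabla\eta\|_1.$$
Testing (1.2) with $\eta-u$ gives
$$\tfrac d{dt}\|\eta-u\|_2^2+\|\nabla\eta\|_2^2\le\|\nabla u\|_2^2+C+C\mu(\Omega).$$
Add a large multiple of the first inequality to the second, and use Young's inequality. ∎

## 4. Estimates for differences

From now on $q=\theta_1-\theta_2$ and $w=\eta_1-\eta_2$. Let $f^*$ be the decreasing rearrangement of $|f|$. For each $\rho\in(0,|\Omega|)$,
$$
f^{**}(\rho)=\frac1\rho\int_0^\rho f^*=\min_{k\ge0}\Big(k+\frac1\rho\|(|f|-k)_+\|_1\Big)
$$
is a norm of $f$, and the minimum is attained at $k=f^*(\rho)$. Hardy's inequality gives $\|f^{**}\|_p\le p'\|f\|_p$.

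**Lemma 4.1.** *Let bounded $\theta_i\in W^{1,2}(s,t;L^2)$ solve (1.3) with coefficients $\zeta_i$. Suppose $\|\partial_t\log\alpha_0(\zeta_1)\|_\infty\le m\in L^1(s,t)$. Put*
$$F=|b(\zeta_1)-b(\zeta_2)|\,|\theta_{2,t}|+|\nabla(a(\zeta_1)-a(\zeta_2))|.$$
*Then*
$$
\|q(t)\|_p\le Ce^{\frac1p\int_s^tm}\|q(s)\|_p+C\int_s^te^{\frac1p\int_\sigma^tm}\|F(\sigma)\|_p\,d\sigma,\tag{4.1}
$$
$$
q(t)^{**}\le Ce^{\int_s^tm}\Big(q(s)^{**}+\int_s^tF(\sigma)^{**}d\sigma\Big).\tag{4.2}
$$

*Proof.* Put $\omega=\alpha_0(\zeta_1)$. By (2.1),
$$\big|\omega q_t-\operatorname{div}\big(\alpha(\zeta_1)(z_1-z_2)\big)\big|\le CF.$$
Multiplying by $|q|^{p-2}q$ and using (2.4), we get
$$\frac d{dt}\int\omega|q|^p\le m\int\omega|q|^p+Cp\int|q|^{p-1}F.$$
This gives (4.1).

Next let $k(\sigma)\ge0$ be absolutely continuous. Multiply by smooth nondecreasing approximations of $\operatorname{sign}(q)1_{\{|q|>k\}}$. In the limit,
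$$
\frac d{dt}\int\omega(|q|-k)_+\le m\int\omega(|q|-k)_++\int\omega\,(CF-k')_+ .
$$
The choice $k(s)=q(s)^*(\rho)$, $k'(\sigma)=CF(\sigma)^*(\rho)$ gives (4.2) at $\rho$. ∎

For $0<t\le1$ we use the norm
$$
\|f\|_{(t)}=\inf\big\{\|f_1\|_\infty+t^{-1/4}\|f_2\|_p:\ f=f_1+f_2\big\}.
$$
If $s\le t$ and $\|f\|_{(t)}\le L/t$, then $\|f\|_{(s)}\le L/s$.

If two pairs $(\eta_i,\theta_i)$ satisfy (1.2), then
$$
\begin{gathered}
w_t-\Delta w=g(\eta_2)-g(\eta_1)+R_0+R_1,\\
R_0=-(\alpha'(\eta_1)-\alpha'(\eta_2))\mu_2,\qquad R_1=-\alpha'(\eta_1)(\mu_1-\mu_2).
\end{gathered}\tag{4.3}
$$
By convexity of $\alpha$, we have $wR_0\le0$.

**Lemma 4.2.** *Suppose the $\theta_i$ are calibrated and $\mu_2$ satisfies (3.6). Suppose $H=|\nabla\eta_1|+|\kappa_1|+|\kappa_2|$ satisfies $\|H(s)\|_{(s)}\le L/s$, where $L\ge1$. Then, for $t\le1$ and a.e. $s<t$,*
$$
\begin{aligned}
\|S(t-s)R_0(s)\|_\infty&\le Cs^{-1}(1-s/t)^{-3/4}\|w(s)\|_\infty,\\
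\|S(t-s)R_1(s)\|_\infty&\le Cs^{-1}(1-s/t)^{-3/4}L\|q(s)\|_{(s)} .
\end{aligned}\tag{4.4}
$$
*Moreover,*
$$
[\nabla w]_t\le Ct^{-1/2}\sup_{t/4<s<t}\big(\|w(s)\|_\infty+L\|q(s)\|_{(s)}\big).\tag{4.5}
$$

*Proof.* By (3.6) and (2.3),
$$
|\langle R_0,\varphi\rangle|\le C\|w\|_\infty\big(\|\nabla\varphi\|_1+\|\varphi\|_1/s\big),\qquad
|\langle R_1,\varphi\rangle|\le C\int|q|\big(|\nabla\varphi|+H|\varphi|\big).
$$
Take $\varphi=G_\sigma(x,\cdot)$ with $\sigma=t-s$. Since $p\ge4N$, we have $1+s^{1/4}\sigma^{-N/(2p)}\le2(t/\sigma)^{1/8}$. Hölder's inequality and (F2) give
$$
\int|q||\nabla\varphi|\le C\sigma^{-1/2}(t/\sigma)^{1/8}\|q\|_{(s)},\qquad
\int|q|H\varphi\le C(t/\sigma)^{1/4}\|q\|_{(s)}\|H\|_{(s)}.
$$
These bounds imply (4.4).

For general $\varphi$, the embedding $W^{1,p'}\subset L^{(p/2)'}$ gives
$$\int|q|H|\varphi|\le C\|q\|_{(s)}\|H\|_{(s)}\big(\|\varphi\|_{p'}+s^{1/2}\|\nabla\varphi\|_{p'}\big).$$
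Now (4.5) follows from (F3). ∎

## 5. Regular solutions

Given $A,B\ge1$ and $T\le1$, let $\mathcal K$ be the set of functions $\zeta:(0,T)\times\Omega\to[0,1]$ that satisfy (3.4) and
$$
\|\zeta_t(t)\|_\infty\le A/t,\qquad\|\nabla\zeta(t)\|_p\le Bt^{-1/2},\qquad[\nabla\zeta_t]_t\le Bt^{-3/2}.\tag{5.1}
$$
This set is nonempty, convex and compact in $L^2((0,T)\times\Omega)$. Convergence in $\mathcal K$ is locally uniform on $(0,T]\times\bar\Omega$.

For $0\le\nu\le T/2$ put $\zeta^\nu(t)=\zeta(\nu+(1-\nu/T)t)$. Then $\zeta^\nu$ satisfies (3.4) with $2C_0$, the first two bounds in (5.1), and $\int_{t/2}^t\|\nabla\zeta^\nu_t\|_p\le Bt^{-1/2}$.

**Lemma 5.1.** *There are $A,B,T,L$, depending only on $\Omega$, the coefficients, $M$ and $p$, with the following property. Let $\zeta\in\mathcal K$. Let $|\theta|\le M$ solve (1.3) with coefficient $\zeta^\nu$, and let $0\le\eta\le1$ solve (1.2). Then $\eta\in\mathcal K$, and for a.e. $t<T$,*
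$$
\|\theta_t\|_{(t)},\ \|\kappa\|_{(t)},\ \|\nabla\eta\|_{(t)}\le \frac L{3t}.\tag{5.2}
$$

*Proof.* Write $\zeta$ for $\zeta^\nu$. Constants $C$ are independent of $A,B,T$; this includes those in Proposition 3.2.

*Step 1: the angle.* Fix $s>0$ and put $\sigma_h=\sigma+h(\sigma-s)$. By homogeneity, $\theta_1(\sigma)=\theta(\sigma_h)/(1+h)$ solves (1.3) with coefficient $\zeta(\sigma_h)$. We compare it with $\theta_2=\theta$ by (4.2), with $m=CA/s$.

Let $t\in(s,s+s/A]$, $t<T$, be a point where $\theta$ is differentiable in $L^2$. Then $|q(s)|\le Mh$, and $q(t)/h\to(t-s)\theta_t(t)-\theta(t)$ as $h\downarrow0$. Also
$$
F(\sigma)\le \frac{CA}s\,h(\sigma-s)|\theta_t(\sigma)|+\int_\sigma^{\sigma_h}|\nabla\partial_ta(\zeta)| .
$$
So, for fixed $\rho$, the integrable function $d(t)=(t-s)\theta_t(t)^{**}(\rho)$ satisfies
$$
d(t)\le C+\frac{CA}s\int_s^td+C(t-s)\int_s^t(\nabla\partial_ta(\zeta))^{**}(\rho).
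$$
Apply Gronwall's lemma, and then take $s=tA/(A+1)$. For all $\rho$,
$$
\theta_t(t)^*(\rho)\le\frac{CA}t+C\int_{t/2}^t(\nabla\partial_ta(\zeta))^{**}(\rho).
$$
We have $|\nabla\partial_ta(\zeta)|\le C(|\nabla\zeta_t|+|\zeta_t||\nabla\zeta|)$. Hardy's inequality therefore gives
$$\|(|\theta_t|-CA/t)_+\|_p\le CABt^{-1/2}.$$
Together with (2.1) and (3.7), this proves (5.2) with $L=CA$, provided $BT^{1/4}\le1$.

*Step 2: the orientation order.* Put $w(t)=\eta(t+h)-\eta(t)$ and $q(t)=\theta(t+h)-\theta(t)$. Lemma 4.2 applies, and $\|q(t)\|_{(t)}\le Lh/t$. The number
$$W=\sup_{0<t<T-h}t\|w(t)\|_\infty/h$$
is finite. For $0<\varepsilon\le\frac12$, Duhamel's formula and (4.4) give
$$
\big\|w(t)-S(\varepsilon t)w((1-\varepsilon)t)\big\|_\infty\le C\varepsilon^{1/4}(W+L^2)\,h/t.\tag{5.3}
$$
For $s\ge t/2$ we have $S(\varepsilon t)\eta_t(s)=\Delta S(\varepsilon t)\eta(s)+S(\varepsilon t)P(s)$. Expand $\eta(s)$ by Duhamel's formula from time $s-t/4$. By (F2) and (3.7),
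$$
\begin{aligned}
\|S(\varepsilon t)\eta_t(s)\|_\infty
&\le \frac Ct+\frac C{\sqrt{\varepsilon t}}+C\int_0^{t/4}\frac{(\varepsilon t+\sigma)^{-1/2}+t^{-1}}{\varepsilon t+\sigma}\,d\sigma\\
&\le\frac Ct\Big(\log\frac1\varepsilon+\sqrt{T/\varepsilon}\Big).
\end{aligned}
$$
Integrate over $s\in((1-\varepsilon)t,(1-\varepsilon)t+h)$ and insert the result in (5.3):
$$
W\le C\Big(\log\frac1\varepsilon+\sqrt{T/\varepsilon}\Big)+C\varepsilon^{1/4}(W+L^2).
$$
Choose $\varepsilon=L^{-8}$ and $T\le\varepsilon$. For large $A$ we obtain $W\le C\log(CA)\le A$. Fix such an $A$.

By (4.5), $[\nabla\eta_t]_t\le C(A+L^2)t^{-3/2}$. Choose $B$ larger than $C(A+L^2)$ and the constant in (3.7). Finally choose $T\le\min(B^{-4},L^{-8})$. Since $\eta$ satisfies (3.4), it belongs to $\mathcal K$. ∎

We call a weak solution on $[0,T]$ *regular* if $\eta\in\mathcal K$. It then satisfies (5.2), and (5.3) with $W\le A$.

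**Proposition 5.2.** *Every finite-energy datum with $|\theta_0|\le M$ has a regular solution on $[0,T]$ with $\theta\in W^{1,2}(0,T;L^2)$ and $|\theta|\le\|\theta_0\|_\infty$.*

*Proof.* Fix $\nu>0$ and $\zeta\in\mathcal K$. Then $\zeta^\nu$ is Lipschitz from $[0,T]$ to $L^\infty$.

*Solving (1.3).* Starting from $\theta_0$, let $\theta^n$ minimize
$$v\mapsto\frac1{2h}\int\alpha_0(\zeta^\nu(nh))(v-\theta^{n-1})^2+\Phi_{\alpha(\zeta^\nu(nh))}(v).$$
Truncation gives $|\theta^n|\le\|\theta_0\|_\infty$. Consecutive weights differ by a factor $1+O(h)$. Comparison with $v=\theta^{n-1}$ therefore bounds the interpolants in $W^{1,2}(0,T;L^2)\cap L^\infty(0,T;BV)$. A subsequence converges in $C([0,T];L^2)$, and the limit solves (1.3) by lower semicontinuity. It is unique by (4.1). By (3.1) with $\varphi=1$, the quantities $\sup_t\mu(t)(\Omega)$ and $\iint(\theta_t^2+\kappa^2)$ are bounded independently of $\zeta$ and $\nu$.

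*Solving (1.2).* The calibration gives $\int|\varphi|\,d\mu\le M(\|\kappa\|_2\|\varphi\|_2+\|\nabla\varphi\|_1)$. Thus $\mu$ is uniformly bounded in $L^2(0,T;(H^1)^*)$. Extend $g$ and $\alpha'$ continuously by constants outside $[0,1]$. After adding a multiple of the identity, the operator
$$\eta\mapsto-\Delta\eta+g(\eta)+\alpha'(\eta)\mu(t)$$
is monotone, hemicontinuous and coercive from $H^1$ to $(H^1)^*$, with linear growth. The theory of monotone parabolic equations [L, Chapter 2] gives a unique solution with $\eta(0)=\eta_0$. It is uniformly bounded in $L^2(0,T;H^1)\cap W^{1,2}(0,T;(H^1)^*)$. Testing with $\eta_-$ and $(\eta-1)_+$ gives $0\le\eta\le1$. By Lemma 5.1, $\eta\in\mathcal K$.

*Passing to limits.* Suppose $\zeta_n\to\zeta$ in $\mathcal K$ and $\nu_n\to\nu\ge0$. Along a subsequence, $\eta_n\to\eta$ in $\mathcal K$, and $\theta_n\to\theta$ in $C([0,T];L^2)$ and weakly in $W^{1,2}(0,T;L^2)$. The weights converge locally uniformly, so the time-integrated form of (1.3) passes to the limit. The measure term in (1.2) converges in $L^1_{\rm loc}(dt)$, by (2.3) and the locally uniform convergence of $\eta_n$. The uniform bounds preserve the initial values.

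For fixed $\nu>0$, it follows that $\zeta\mapsto\eta$ is continuous on $\mathcal K$. Schauder's theorem gives a fixed point. Letting $\nu\to0$ and passing to the limit once more gives the required solution. ∎

## 6. Weak–strong uniqueness and Theorem B

Let $(\eta_1,\theta_1)$ be the solution given by Proposition 5.2. Put $H_1=|\nabla\eta_1|+|\theta_{1,t}|$ and
$$
\epsilon(\tau)=\tau+\tau\operatorname*{ess\,sup}_{(\tau,2\tau)}\|\eta_{1,t}\|_\infty+\sqrt\tau\,\sup_x\|H_1\|_{L^{N+2}((\tau,2\tau)\times B_{\sqrt\tau}(x))}.
$$

**Lemma 6.1.** *If the datum satisfies (V), then $\epsilon(\tau)\to0$ as $\tau\to0$.*

*Proof.* Integrate (3.1) from time zero, and use (3.4) and (V). Uniformly in the centre of the ball,
$$
\sup_{s\le2\tau}\mu_1(s)(B_{\sqrt\tau})+\int_0^{2\tau}\!\!\int_{B_{\sqrt\tau}}H_1^2=o(\tau^{N/2-1}).
$$
Give the cylinder $(\tau,2\tau)\times B_{\sqrt\tau}$ the measure $\tau^{-1-N/2}dx\,dt$. Then $\tau H_1\to0$ in $L^2$, while $\tau H_1$ is bounded in $L^p$ by (5.2). Since $p>N+2$, the last term of $\epsilon$ tends to zero by interpolation.

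Fix $\varepsilon\le\frac12$ and put $s=(1-\varepsilon)t$. Letting $h\to0$ in (5.3) gives, for a.e. $t$,
$$t\|\eta_{1,t}(t)\|_\infty\le t\|S(\varepsilon t)\eta_{1,t}(s)\|_\infty+C\varepsilon^{1/4}.$$
Moreover,
$$
S(\varepsilon t)\eta_{1,t}(s)=\Delta S(t)\eta_0+\int_0^s\Delta S(t-\sigma)P(\sigma)\,d\sigma+S(\varepsilon t)P(s).
$$
The first term is bounded by $\int|\nabla G_t||\nabla\eta_0|$, which is $o(1/t)$ by (V). The bound on $\mu_1$ gives $\sup_{\sigma\le t}\|S(\varepsilon t/2)P(\sigma)\|_\infty=o(1/t)$, so the other two terms are $o(1/t)$ as well. Let $t\to0$ and then $\varepsilon\to0$. ∎

**Proposition 6.2.** *If the datum satisfies (V), every weak solution $(\eta_2,\theta_2)$ with this datum equals $(\eta_1,\theta_1)$ on their common interval of definition.*

*Proof.* Put $E=E_{z_1}[\theta_2]$. Test (4.3) with $\chi^2w$, where $\chi(x)$ is Lipschitz. Using $wR_0\le0$, (2.2) and $|\kappa_1|\le CH_1$, we obtain
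$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\chi w\|_2^2+\|\nabla(\chi w)\|_2^2\le{}&\|w\nabla\chi\|_2^2+C\|\chi w\|_2^2+CE(\chi^2)\\
&+C\int|q|\big(|\nabla(\chi^2w)|+\chi^2|w|H_1\big).
\end{aligned}\tag{6.1}
$$
Subtract the two equations (2.1) and multiply by $\beta=\alpha_0(\eta_1)/b(\eta_2)\in X$:
$$
\begin{aligned}
\alpha_0(\eta_1)q_t={}&\operatorname{div}\big(\beta(z_1-z_2)\big)-\beta\big(b(\eta_1)-b(\eta_2)\big)\theta_{1,t}\\
&+\beta z_1\cdot\nabla\log\frac{b(\eta_2)}{b(\eta_1)}-\beta z_2\cdot\nabla\log\frac{\alpha_0(\eta_2)}{\alpha_0(\eta_1)} .
\end{aligned}
$$
The last three terms are bounded by $C(|\nabla w|+|w|H_1)$. By (2.2),
$$\int q\operatorname{div}(\beta(z_1-z_2))\le-E(\beta)\le-cE(1).$$
Multiply the equation by $q$, and add a large multiple of the result to (6.1) with $\chi=1$. For $y=\|w\|_2^2+K\int\alpha_0(\eta_1)q^2$ with $K$ large, this gives
$$
y'+\|\nabla w\|_2^2+E(1)\le C(1+\|\eta_{1,t}\|_\infty)y+C\int|q||w|H_1.\tag{6.2}
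$$

Let $I=(\tau,2\tau)$ and $\epsilon=\epsilon(\tau)$. Choose $\chi_j$ supported in balls of radius $\sqrt\tau$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C/\tau$. Put
$$
\bar y=\sup_Iy,\qquad \mathcal D=\int_I\big(\|\nabla w\|_2^2+E(1)\big),\qquad\Pi=\int_I\!\int|q||w|H_1,
$$
$$
Z=\sum_j\Big(\sup_I\|\chi_jw\|_2^2+\int_I\|\nabla(\chi_jw)\|_2^2\Big).
$$
Integrating (6.2), and summing the integrated inequalities (6.1), we find
$$
\max(\bar y,\mathcal D)\le y(\tau)+C\epsilon\bar y+C\Pi,\qquad Z\le C(\bar y+\mathcal D+\Pi).
$$
Apply the parabolic embedding $L^\infty L^2\cap L^2H^1\subset L^{2+4/N}$ to each $\chi_jw$. Hölder's inequality gives $\int_I\int w^2H_1^2\le C\epsilon^2Z/\tau$. Since $\int_I\int q^2\le C\tau\bar y$, we get $\Pi\le C\epsilon(\bar y+Z)$.

For small $\tau$, Lemma 6.1 lets us absorb these terms:
$$y(2\tau)\le(1+C\epsilon)y(\tau)\le\tfrac32y(\tau).$$
On the other hand, (3.8) with $(u,v)=(\eta_0,\theta_0)$ gives $y(t)=O(t)$. As in Nagumo's uniqueness criterion, $y(t)\le(3/2)^ny(2^{-n}t)\to0$ for all small $t$.

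Away from $t=0$, the function $H_1$ is bounded in $L^p$, so $\int|q||w|H_1\le C\|q\|_2\|w\|_{H^1}$. Gronwall's lemma in (6.2) finishes the proof. ∎

**The bounds (1.4), and Theorem C(2).** Let $(\eta,\theta)$ be any weak solution and let $t_0>0$. By (3.5) and (3.7), the pair $(\eta(t_0),\theta(t_0))$ satisfies (V). By Proposition 6.2, the solution shifted by $t_0$ is regular on $[0,T]$. Since $A,B,T$ do not depend on $t_0$, we may let $t_0\to0$. Hence **every weak solution is regular on $[0,T]$**, for each $p\ge4N$ and the corresponding $A,B,T$. Time shifts give (1.4).

Iterating Proposition 6.2 proves uniqueness under (V), and uniqueness forward from any positive time. It also gives global existence under (V): restart at $T/2,T,3T/2,\dots$, and note that the pieces agree on their overlaps.

**Lemma 6.3.** *Consider weak solutions with a common bound $M$ whose data converge in $L^2$. A subsequence converges in $C_{\rm loc}([0,\infty);L^2)$ to a weak solution with the limit datum. The first components converge locally uniformly on $(0,\infty)\times\bar\Omega$.*

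*Proof.* For positive times, (1.4) gives compactness, and we pass to the limit as in Proposition 5.2. Apply (3.8) with $(u,v)$ a smooth approximation of the limit datum. This gives equicontinuity at $t=0$ and integrability of the energy. ∎

**End of the proof of Theorem B.** Existence for every datum follows by smooth approximation and Lemma 6.3.

*Energy identity.* Put $f(t)=\Phi_{\alpha(\eta(t))}(\theta(t))$. It is continuous for $t>0$ by Lemma 3.1 and (F1). It is then locally Lipschitz by (1.4) and (2.3). For a.e. $t$, the subgradient inequality gives
$$
\begin{aligned}
f(t+h)-f(t)\ge{}&\int\big(\alpha(\eta(t+h))-\alpha(\eta(t))\big)d\mu(t)\\
&-\int\big(\theta(t+h)-\theta(t)\big)\operatorname{div}\big(\alpha(\eta(t+h))z(t)\big).
\end{aligned}
$$
By (5.1), $\eta$ is a.e. differentiable with values in $W^{1,p}\subset C(\bar\Omega)$. Dividing by $h$ of either sign yields
$$f'=\int\alpha'(\eta)\eta_t\,d\mu-\int\alpha_0(\eta)\theta_t^2.$$
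Testing (1.2) with $\eta_t$ now proves (1.5) for $s>0$.

Suppose the datum has finite energy. By (3.8) and monotonicity, $\mathscr F$ is bounded near $t=0$. Hence $\eta(t)\rightharpoonup\eta_0$ in $H^1$ and $\theta\in W^{1,2}(0,1;L^2)$. Lemma 3.1 gives $\mu(t)(\Omega)\to|D\theta_0|(\Omega)$. By (F1), $f(t)\to f(0)$ and $\int|\eta(t)-\eta_0|\,d\mu(t)\to0$. Testing (1.2) with $\eta-\eta_0$ then gives
$$\int_0^t\|\nabla\eta\|_2^2\le t\|\nabla\eta_0\|_2^2+o(t).$$
Together with lower semicontinuity, this shows $\mathscr F(0+)=\mathscr F(0)$.

*Finite-time flattening.* Let $\bar\theta$ be the spatial mean of $\theta$. By the Sobolev–Poincaré inequality,
$$c\mu(\Omega)\le-\int\alpha_0(\eta)\theta_t(\theta-\bar\theta)\le C\|\theta_t\|_N\,\mu(\Omega).$$
So $\|\theta_t\|_N\ge c$ at a.e. time when $\theta(t)$ is not constant. For such $t\ge1$, interpolation with (1.4) gives $\|\theta_t\|_2\ge c$. By (1.5), $\theta(t_0)$ is constant for some $t_0\le T_*$. By (4.1) with $\zeta_1=\zeta_2=\eta$, it stays equal to that constant. ∎

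## 7. Arbitrary data: proof of Theorem C(1)

Let $b$ be constant, and take two weak solutions with the same datum. By (1.4), $m(t)=\|\partial_t\log\alpha_0(\eta_1)\|_\infty\le C/t$ for $t\le1$. Now choose $p\ge4N$ so large that $m(t)/p\le1/(8t)$. Both solutions are regular for this $p$, so Lemma 4.2 applies for small times.

By (2.1),
$$bq_t=\operatorname{div}(z_1-z_2)+z_1\cdot\nabla a(\eta_1)-z_2\cdot\nabla a(\eta_2).$$
Multiply by $|q|^{p-2}q$, and use (2.4) and (3.7). Since $\|q(s)\|_p\to0$ as $s\to0$, we obtain $\|q(t)\|_p\le C\sqrt t$. For small $\tau$ we may therefore define
$$
Q=\sup_{0<t\le\tau}t^{-1/2}\|q(t)\|_p<\infty .
$$
Then $\|q(t)\|_{(t)}\le Qt^{1/4}$.

We next bound $w$. Fix $0<s<t\le\tau$. On $(s,t)$ let $h$ solve
$$h_t-\Delta h=g(\eta_2)-g(\eta_1)+R_1,\qquad h(s)=0.$$
The source lies in $L^2(s,t;(H^1)^*)$. By (4.4),
$$|h|\le k:=CQt^{1/4}+Ct\sup_{(0,t)}\|w\|_\infty .$$
The function $v=w-h$ solves $v_t-\Delta v=R_0$. Where $v>k$ we have $w>0$, and hence $R_0\le0$. Testing with $(v-k)_+$ gives $\|(w(t)-2k)_+\|_2\le\|w(s)\|_2$. Let $s\to0$, and argue in the same way for $-w$. This yields $\|w(t)\|_\infty\le2k$. For small $\tau$ the second term of $k$ can be absorbed, so
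$$\|w(t)\|_\infty\le CQt^{1/4}.$$

By (4.5), $[\nabla w]_t\le CQt^{-1/4}$. Since $b$ is constant, the function $F$ of Lemma 4.1 satisfies $F\le C(|\nabla w|+|w||\nabla\eta_1|)$. Thus $[F]_t\le CQt^{-1/4}$.

Let $s\to0$ in (4.1). The initial term is $O(s^{3/8})$, and summing over dyadic intervals gives
$$
\|q(t)\|_p\le C\int_0^t(t/\sigma)^{1/8}\|F(\sigma)\|_p\,d\sigma\le CQt^{3/4}.
$$
Hence $Q\le C\tau^{1/4}Q$. For small $\tau$ this forces $Q=0$, and then $w=0$ on $[0,\tau]$. By Theorem B, the solutions agree for all time. ∎

## 8. The original model: proof of Theorem A

Assume (O). Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $0<\delta<1$ define $\alpha^\delta$ by
$$(\alpha^\delta)'(\eta)=2\gamma\eta\,\chi(\eta/\delta),\qquad\alpha^\delta(\eta)=\gamma\eta^2\quad\text{for }\eta\ge\delta.$$
The coefficients $\alpha^\delta$ and $b\alpha^\delta$ satisfy (H), and $\alpha^\delta\ge\gamma\eta^2$. We let $\delta=0$ denote the original system.

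**Claim.** *For $0\le\delta<1$, every weak solution of the $\delta$-system satisfies $\eta+\delta\ge c_0$. Here $c_0>0$ depends only on $\Omega,\lambda,\gamma,b,M$ and $\operatorname{ess\,inf}\eta_0$.*

Put $\ell=\log\frac{1+\delta}{\eta+\delta}\ge0$. With $a=\log\alpha^\delta$, we have $|\nabla a(\eta)|\le6|\nabla\ell|$. For $\delta>0$, testing (1.2) with $\varphi/(\eta+\delta)$ gives
$$
\ell_t-\Delta\ell+|\nabla\ell|^2+\lambda(e^\ell-1)=f\mu,\qquad0\le f\le2\gamma .\tag{8.1}
$$

*Step 1: the identities remain valid for $\delta=0$.* In this case (8.1) holds for $\ell_\varepsilon=\log\frac{1+\varepsilon}{\eta+\varepsilon}$, $\varepsilon>0$. Since $\int_0^t\mu(\Omega)<\infty$, integration bounds $\iint(|\nabla\ell_\varepsilon|^2+e^{\ell_\varepsilon})$ on bounded time intervals, uniformly in $\varepsilon$. Thus $\eta>0$ a.e. and $\ell\in L^2(0,t;H^1)$. The time-integrated form of (8.1) passes to the limit by monotone and dominated convergence.

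The proof of Lemma 2.1 gives $|z|\le1$ with $\int\eta^2z\cdot\nabla v=-b\int\eta^2\theta_tv$ for $v\in H^1$. Take $v=\varphi/(\eta+\varepsilon)^2$ and let $\varepsilon\to0$. Since $\nabla\eta/\eta\in L^2$, we obtain (2.1) with $\kappa\in L^2$.

The positive functional $E_z[\theta]$ vanishes at $\eta^2$, and hence at $\eta^2/(\eta+\varepsilon)^2$. These functions tend to $1$ in $H^1$, so $E_z[\theta](1)=0$ by (F1). Thus $z$ is a calibration, and the proof of Lemma 3.1 applies unchanged.

*Step 2: estimates independent of $\delta$.* Let $\varphi$ be a cutoff for $B_r$, $r\le1$. Put $U=\int\varphi^2\ell$ and $Y=\int\varphi^2d\mu$. From (8.1), the inequality $e^\ell-1\ge\ell^2/2$, and (3.2),
$$
U'+\tfrac12\int\varphi^2|\nabla\ell|^2+\frac{\lambda U^2}{2\|\varphi\|_2^2}\le2\|\nabla\varphi\|_2^2+2\gamma Y,\tag{8.2}
$$
$$
Y'+\frac{cY^2}{\|\varphi\|_2^2}\le C\int\varphi^2|\nabla\ell|^2+C\|\nabla\varphi\|_2^2 .
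$$
For large $K$, Young's inequality shows that $V=Y+KU$ satisfies $V'+cr^{-N}V^2\le Cr^{N-2}$. The argument for (3.3) and (3.5) gives
$$
\mu(t)(B_r)+\int_{B_r}\ell(t)\le C(r^{N-1}+r^N/t).\tag{8.3}
$$
In particular, (3.6) holds uniformly in $\delta$.

Multiplying (2.1) by $\varphi^2\theta$ gives
$$\frac b2\frac d{dt}\int\varphi^2\theta^2+Y\le M\int\big(2\varphi|\nabla\varphi|+6\varphi^2|\nabla\ell|\big).$$
Add $2\gamma$ times this to (8.2). We obtain $\frac d{dt}\big(U+\gamma b\int\varphi^2\theta^2\big)\le Cr^{N-2}$. Since $\ell(0)\le-\log\operatorname{ess\,inf}\eta_0$, it follows that
$$
\int_{B_r}\ell(r^2)\le Cr^N.\tag{8.4}
$$

*Step 3: the pointwise bound.* With $\tau=\hat t/2$, equation (8.1) gives
$$
\ell(t)\le S(\tau)\ell(t-\tau)+2\gamma\int_0^\tau S(\sigma)\mu(t-\sigma)\,d\sigma .
$$
The first term is bounded by (F2), using (8.4) if $t\le1$ and (8.3) if $t\ge1$. By (3.6), the second is at most $C\int_0^\tau(\sigma^{-1/2}+1/\hat t\,)\,d\sigma\le C$. Hence $\ell\le C$, which proves the Claim.

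Fix $M$ and $0<\delta\le c_0/2$. By the Claim, every weak solution with $|\theta|\le M$ of either the original system or the $\delta$-system has $\eta\ge\delta$. On that range the coefficients agree, so the two systems have the same such solutions. Since $M\ge\max(1,\|\theta_0\|_\infty)$ is arbitrary, Theorems B and C(1) give Theorem A. ∎

## 9. Non-uniqueness: proof of Theorem D

We place rapid oscillations of $\theta_0$ on thin concentric shells accumulating at the origin. If the oscillation on one shell survives long enough, it lowers $\eta$ on the next larger shell. This speeds up the evolution of $\theta$ there and erases that oscillation before it can act. Surviving and erased shells therefore alternate. The two possible parities give two solutions.

Fix a smooth convex $\alpha$ with $\alpha=1$ on $[0,\frac12]$ and $\alpha'>0$ on $(\frac12,1]$.

### 9.1. The datum and the mobility

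On $|x|=1$, the function $e^{t\Delta}|x|^{2m}$ is a polynomial in $t$ of degree exactly $m$. So some radial polynomial has heat evolution $(t-1)^2-2$ on the unit sphere. Cut it off near $0$ and $\infty$, and multiply by a small $d>0$. This gives a radial $\psi\in C_c^\infty(\mathbb R^N\setminus\{0\})$ with $|\psi|\le\frac12$ and
$$|e^{t\Delta}\psi-d((t-1)^2-2)|\le d/20\qquad(|x|=1,\ 0\le t\le4).$$

For large $\Lambda$ put
$$r_j=\Lambda^{-j},\qquad\eta_0(x)=\tfrac12+\sum_{j\in\mathbb Z}\psi(x/r_j).$$
The supports are disjoint, so $0\le\eta_0\le1$ and $|\nabla\eta_0|\le C/|x|$. Also $\eta_0(\Lambda x)=\eta_0(x)$.

Let $u(t)$ be the value of $e^{t\Delta}\eta_0$ on $|x|=1$. For large $\Lambda$, it is within $d/10$ of $\frac12+d((t-1)^2-2)$ on $[0,4]$. Its minimum $u_*$ on $[0,4]$ is therefore attained at some $t_*\in[\frac12,\frac32]$, and
$$
u\le\tfrac12-0.9d\ \text{ on }[0,2],\qquad u\ge u_*+0.8d\ \text{ on }[2,4],\qquad u\ge\tfrac12+1.9d\ \text{ on }[3,4].\tag{9.1}
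$$

We use a large constant $C_1$ and a small constant $c_1$, both determined in §9.3. These two constants and all constants $c,C$ below depend only on $N,\Omega,g,\alpha,\psi,d$. The remaining parameters are chosen in this order:

1. $k>0$ small;
2. $\Lambda$ large, and $\delta=c_1k\Lambda^{-N}/4\le d/10$;
3. $\delta'\in(0,\frac14]$ such that $u\le u_*+\delta$ on $I_*=[t_*-\delta',t_*+\delta']$;
4. $\varepsilon>0$ small, and $b_0=C_1k/\varepsilon>1$;
5. $J\in\mathbb N$ large.

The symbols $O(\cdot)$ and $o(1)$ may depend on the first four choices. They refer to $J\to\infty$ and are uniform in all shell indices and in the index $n$ below.

Let $b$ be smooth and nondecreasing, with $b=1$ below $u_*-2\delta$ and $b=b_0$ above $u_*-\delta$. Put $\alpha_0=b\alpha$.

For $j\ge J$ define the shells
$$A_j=\{||x|-r_j|<\varepsilon r_j\},\qquad\tilde A_j=\{||x|-r_j|<2\varepsilon r_j\}.$$
Choose $\lambda_j\in[\varepsilon r_j^2/k,\,2\varepsilon r_j^2/k]$ with $\varepsilon r_j/(\pi\lambda_j)\in\mathbb N$. Set
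$$\theta_0=\sin\rho_j\ \text{ on }A_j,\qquad\rho_j=\frac{|x|-(1-\varepsilon)r_j}{\lambda_j},$$
and $\theta_0=0$ elsewhere. Then $|\nabla\theta_0|\le k/(\varepsilon r_j^2)$ on $A_j$, and $|D\theta_0|(A_j)\le Ckr_j^{N-2}$. Since $N\ge3$, the datum has the properties stated in Theorem D.

Let $\theta_0^n$ retain only the shells $J\le j\le n$. In §§9.2–9.3, $(\eta,\theta)$ is a weak solution with datum $(\eta_0,\theta_0^n)$ and $|\theta|\le1$. By (1.5), Lemma 3.1 applies from time zero. We call shell $j$

* *active* if $\eta\ge u_*-\delta$ on $(0,4r_j^2]\times\tilde A_j$, so that $b(\eta)=b_0$ there;
* *erased* if $\eta\le u_*-2\delta$ on $(r_j^2I_*)\times\tilde A_j$, so that $b(\eta)=1$ there.

Define
$$D(t,x)=\int_0^t\!\!\int G_{t-s}(x,y)\,\alpha'(\eta)\,d\mu(s)\,ds\ge0.$$
Then $\eta=S(t)\eta_0-D+O(t)$. By (F2), self-similarity and continuity, for small $\varepsilon$ and large $J$,
$$
|\eta+D-u(t/r_j^2)|\le\delta/4\qquad\text{on }(0,4r_j^2]\times\tilde A_j.\tag{9.2}
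$$
In particular, by (9.1),
$$
\alpha'(\eta)=0\qquad\text{on }(0,2r_j^2]\times\tilde A_j.\tag{9.3}
$$

### 9.2. If $j=n$, or shell $j+1$ is erased, then shell $j$ is active

Choose nonnegative Lipschitz functions with $\varphi_*^2+\sum_{i=J}^n\varphi_i^2=1$. We require that $\varphi_i=1$ on $A_i$, that $\varphi_i=0$ outside $\tilde A_i$, and that all gradients are $O(1/|x|)$. Split $D=D_*+\sum_iD_i$ accordingly. Fix $x\in\tilde A_j$ and $t\le4r_j^2$.

*The shells $i\le j$ and the remainder.* Let $\varphi$ be one of $\varphi_*$, $\varphi_j$ and $\sum_{i<j}\varphi_i$. Fix $s<t$ and put $\sigma=t-s$. Apply (3.1) on $(0,s)$ with the cutoff $\varphi\,\Gamma_\sigma(x-\cdot)^{1/2}$. By (3.4) and the bound $\int\Gamma_\sigma(x-y)|y|^{-2}dy\le C/\sigma$,
$$
\int\Gamma_\sigma\varphi^2d\mu(s)\le\int\Gamma_\sigma\varphi^2d|D\theta_0^n|+O(t/\sigma).
$$
By (3.6), the left side is also $O(\sigma^{-1/2}+1/s)$. Considering $s\le t/2$ and $s>t/2$ separately shows that $\min(t/\sigma,\ \sigma^{-1/2}+1/s)\le C\sigma^{-1/2}$. The contribution of $\varphi^2\mu$ to $D$ is therefore at most
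$$
C\int_0^t\!\!\int\Gamma_\sigma(x-y)\varphi^2\,d|D\theta_0^n|\,d\sigma+O(\sqrt t).
$$
We have $\int_0^\infty\Gamma_\sigma(x-y)\,d\sigma=C|x-y|^{2-N}$ and $\int_{A_j}|x-y|^{2-N}dy\le C\varepsilon r_j^2$. The shells $i<j$ are at distance at least $cr_i$ from $x$, so their contributions decay exponentially in $\Lambda^{2(j-i)}$. Thus
$$
D_*=o(1),\qquad D_j\le Ck+o(1),\qquad\sum_{i<j}D_i\le Ck\Lambda^{-2N}+o(1).\tag{9.4}
$$

*The shells $i>j$.* Put $Y_i=\int\varphi_i^2d\mu$. On $\tilde A_i$ we have $G_{t-s}(x,\cdot)\le Cr_j^{-N}$. By (9.3),
$$D_i\le Cr_j^{-N}\int_{2r_i^2}^{4r_j^2}Y_i(s)\,ds.$$
From (3.3) with $\bar b=b_0$ and $\|\varphi_i\|_2^2\le C\varepsilon r_i^N$, we get
$$Y_i(s)\le Ckr_i^N/s+O(r_j^2r_i^{N-2})\qquad(s\le4r_j^2).$$
The errors are summable in $i$ because $N\ge3$. Hence
$$
D_{j+1}\le Ck\Lambda^{-N}\log\Lambda+o(1),\qquad\sum_{i\ge j+2}D_i\le Ck\Lambda^{-2N}\log\Lambda+o(1).\tag{9.5}
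$$

Suppose shell $i=j+1$ is erased. Use (3.3) on $r_i^2I_*$ with $\bar b=1$, and (3.1) afterwards. This gives $Y_i\le(C\varepsilon/\delta'+o(1))r_i^{N-2}$ on $[2r_i^2,4r_j^2]$. Therefore
$$
D_{j+1}\le C\varepsilon/\delta'+o(1).\tag{9.6}
$$

*Conclusion.* By (9.4) and (9.5), we always have $D\le Ck+o(1)\le d/2$ when $k$ is small. So (9.1) and (9.2) give, on **every** shell $\tilde A_j$,
$$
\eta\ge u_*\ \text{ for }2r_j^2\le t\le4r_j^2,\qquad\eta\ge\tfrac12+d\ \text{ for }3r_j^2\le t\le4r_j^2.\tag{9.7}
$$
Now suppose that $j=n$ or that shell $j+1$ is erased. For $t\le2r_j^2$ we have $D_j=0$ by (9.3). By (9.4)–(9.6) and the order of our choices,
$$D\le Ck\Lambda^{-2N}\log\Lambda+C\varepsilon/\delta'+o(1)\le\delta/2 .$$
Together with (9.2) and (9.7), this shows that shell $j$ is active.

### 9.3. If shell $j+1$ is active, then shell $j$ is erased

Put $i=j+1$. By (3.1), $b_0\int_0^{4r_i^2}\int_{A_i}\theta_t^2\le Ckr_i^{N-2}$, with $C$ independent of $C_1$. Hence, for $s\le4r_i^2$,
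$$\int_{A_i}|\theta(s)-\theta_0|^2\le (C/C_1)|A_i|.$$
Fix $C_1$ so that $C/C_1\le1/100$.

The field $\xi=(1-\cos\rho_i)\,x/|x|$ vanishes on $\partial A_i$. It satisfies $|\xi|\le2$ and $\lambda_i\operatorname{div}\xi=\theta_0+o(1)$ in $A_i$. Since $\int_{A_i}\theta_0^2=(\frac12+o(1))|A_i|$,
$$
2\mu(s)(A_i)\ge\int_{A_i}\theta(s)\operatorname{div}\xi\ge\frac{|A_i|}{4\lambda_i}\ge ckr_i^{N-2}.
$$

Let $s\in[3r_i^2,4r_i^2]$. By (9.7), $\alpha'(\eta(s))\ge\alpha'(\frac12+d)>0$ on $A_i$. For $x\in\tilde A_j$, $y\in A_i$ and $t\in r_j^2I_*$, (F2) gives $G_{t-s}(x,y)\ge cr_j^{-N}$. Integrating over these $s$ and $y$, we obtain
$$D(t,x)\ge c_1k\Lambda^{-N}=4\delta .$$
This defines $c_1$. By (9.2), $\eta\le u_*+\delta+\delta/4-4\delta\le u_*-2\delta$ there. So shell $j$ is erased.

### 9.4. Two solutions

By downward induction from $j=n$, shell $J$ is active if $n-J$ is even and erased if $n-J$ is odd. Since $\theta_0^n\to\theta_0$ in $L^2$, Lemma 6.3 applies along each parity. It gives two weak solutions with datum $(\eta_0,\theta_0)$.

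On $(r_J^2I_*)\times\tilde A_J$, one of them has $\eta\ge u_*-\delta$ and the other has $\eta\le u_*-2\delta$. They are therefore distinct. By Theorem B, both satisfy the energy identity from time zero. ∎
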